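\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta, urlcolor=cyan]{hyperref}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\def\Im{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneous hyperbolic manifolds: a short proof]{A short proof of the classification of\\ homogeneous Kobayashi-hyperbolic manifolds\\ with automorphism group of dimension $n^2-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

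\begin{abstract}
We give a short proof of Isaev's theorem that $B^2\times B^1\times B^1$ and $B^3\times B^2$ are the only connected homogeneous Kobayashi-hyperbolic manifolds of dimension $n\ge 2$ with automorphism group of dimension $n^2-2$. The case-by-case study of Siegel domains is replaced by the fact that the isotropy group of a non-symmetric homogeneous bounded domain fixes a tangent vector.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A connected complex manifold $M$ is \emph{Kobayashi-hyperbolic} if its Kobayashi pseudodistance separates points, as it does for every bounded domain in $\CC^n$. The holomorphic automorphisms of such a manifold form a real Lie group $\Aut(M)$, whose dimension we denote by $d(M)$. If $\dim M=n$, then $d(M)\le n^2+2n$, and only the unit ball $B^n$ attains this bound (see \cite[Chapter V]{Kob}).

The manifolds with $d(M)\ge n^2-1$ are known from the work of Isaev and Krantz \cite{IK} and of Isaev (see \cite{I1}). For $d(M)=n^2-2$ a general list cannot be expected, because for $n=2$ it would have to include generic Reinhardt domains. For \emph{homogeneous} manifolds, those on which $\Aut(M)$ is transitive, Isaev \cite[Theorem 1.1]{I2} obtained the following answer.

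\begin{theorem}\label{main}
Suppose that $M$ is a connected homogeneous Kobayashi-hyperbolic manifold of dimension $n\ge 2$ and that $d(M)=n^2-2$. Then either $n=4$ and $M$ is biholomorphic to $B^2\times B^1\times B^1$, or $n=5$ and $M$ is biholomorphic to $B^3\times B^2$.
\end{theorem}

Together with the results just mentioned, this determines all homogeneous Kobayashi-hyperbolic manifolds with $d(M)\ge n^2-2$ (see \cite[Theorem 1.2]{I2}).

The proof in \cite{I2} realizes $M$ as a Siegel domain and estimates $d(M)$ by means of the grading of the Lie algebra of $\Aut(M)$ found in \cite{KMO}. Several families of domains survive the estimate, and for three of them the component of degree $1/2$ has to be computed from the formulas of \cite[Chapter V]{S}. The same method was carried down to $d(M)=n^2-8$ by Isaev \cite{I3}, \cite{I4} and Herrington \cite{Her}. The last two papers save some work by quoting that a homogeneous Siegel domain over an orthant is a product of balls, but they still rely on the grading and on computations of its components.

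We argue with the isotropy group $K\subset\U_n$ of a point, which under the hypothesis of the theorem has dimension $(n-1)^2-3$. If $M$ is not symmetric, then $n\ge4$ and $K$ fixes a non-zero tangent vector. Thus $K$ has codimension $3$ in $\U_{n-1}$, and no such subgroup exists. Hence $M$ is symmetric, and it remains to solve one equation in positive integers.

The ingredients are classical. Large subgroups of $\U_n$ are already used as isotropy groups in \cite{IK}, although the homogeneous case is treated there through Siegel domains. The existence of a fixed vector follows at once from a theorem of Hano \cite{Ha}, which builds on the work of Borel \cite{B} and Koszul \cite{Kos}. For this and related characterizations of symmetric domains by the isotropy representation, see also D'Atri, Dorfmeister and Zhao \cite{DDZ}. Our contribution is the observation that this fact removes the need for any computation with non-symmetric domains.

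Section \ref{prelim} states the results we quote, and Section \ref{proof} contains the proof of Theorem \ref{main}. The appendix is optional. It gives short direct proofs of the two facts about non-symmetric domains that we use.

\section{Preliminaries on Homogeneous Bounded Domains}\label{prelim}

As in \cite{I2}, the starting point is Nakajima's theorem \cite{N}.

\begin{theorem}\label{nakajima}
Every connected homogeneous Kobayashi-hyperbolic manifold is biholomorphic to a homogeneous bounded domain.
\end{theorem}

Let $D\subset\CC^n$ be a homogeneous bounded domain and $G$ the identity component of $\Aut(D)$; it is transitive on $D$. Fix $p\in D$, let $K\subset G$ be the isotropy group of $p$, and write ${\mathfrak k}\subset{\mathfrak g}$ for the Lie algebras of $K\subset G$. The group $K$ is compact and acts faithfully on $T_pD$ by complex-linear maps (see \cite[Chapter V]{Kob}). After choosing an invariant Hermitian product, we regard it as a subgroup of $\U_n$. Its codimension is
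$$
\delta(D):=n^2-\dim K=n^2+2n-d(D)\ge 0.
$$

The domain $D$ is \emph{symmetric} if $p$ is an isolated fixed point of a holomorphic involution of $D$. We will use the following theorem of Hano \cite{Ha}.

\begin{theorem}\label{hano}
If $G$ is unimodular, that is, if $\tr\ad X=0$ for all $X\in{\mathfrak g}$, then $D$ is symmetric.
\end{theorem}

\begin{proposition}\label{fixed}
If $D$ is not symmetric, then $K$ fixes a non-zero vector of $T_pD$. Hence, in a suitable orthonormal basis, $K\subset\U_{n-1}$.
\end{proposition}

\begin{proof}
By Theorem \ref{hano}, the $\Ad(G)$-invariant linear form $X\mapsto\tr\ad X$ on ${\mathfrak g}$ is non-zero. It vanishes on ${\mathfrak k}$, since $K$ is compact. It therefore induces a non-zero $K$-invariant real-linear form on ${\mathfrak g}/{\mathfrak k}\cong T_pD$. The vector dual to this form with respect to the invariant inner product is fixed by $K$.
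\end{proof}

We also need the results of \'E.~Cartan \cite{C}. For Part (2), see \cite[Chapter VIII and Chapter X, \S 6]{Hel}.

\begin{theorem}\label{cartan}\hfill
\begin{itemize}
\item[{\rm (1)}] Homogeneous bounded domains of dimension at most $3$ are symmetric.
\item[{\rm (2)}] A bounded symmetric domain $D$ is biholomorphic to a product $D_1\times\dots\times D_r$ of irreducible ones, and $d(D)=\sum_j d(D_j)$. The irreducible domains are the balls, for which $\delta=0$, and the following:
\end{itemize}
$$
\begin{array}{l|c|c}
\hbox{\rm type} & n & \dim K\\
\hline
{\rm I}_{a,b},\ a\ge b\ge 2 & ab & a^2+b^2-1\\
{\rm II}_m,\ m\ge 5 & m(m-1)/2 & m^2\\
{\rm III}_m,\ m\ge 2 & m(m+1)/2 & m^2\\
{\rm IV}_m,\ m\ge 5 & m & m(m-1)/2+1\\
{\rm V} & 16 & 46\\
{\rm VI} & 27 & 79
\end{array}
$$
\end{theorem}

In every row of the table $\dim K\le n^2/2$. For type I this follows from $a^{-2}+b^{-2}\le 1/2$, for types II and III from $n\ge 3m/2$, and in the other rows it is immediate. The only entries with $n\le4$ are ${\rm III}_2$ and ${\rm I}_{2,2}$. Thus an irreducible symmetric domain other than a ball satisfies
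\begin{equation}\label{irred}
(n,\delta)=(3,5),\quad\hbox{or}\quad (n,\delta)=(4,9),\quad\hbox{or}\quad n\ge 5\ \hbox{ and }\ \delta\ge \frac{n^2}{2}>2n+2.
\end{equation}
For a product as in Part (2), with $n_j:=\dim D_j$, the additivity of $d$ gives
\begin{equation}\label{product}
\delta(D)=\sum_j\delta(D_j)+2\sum_{i<j}n_in_j.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with a standard property of the Lie algebra ${\mathfrak u}_m$ of $\U_m$.

\begin{lemma}\label{gap}
For $m\ge 3$, no subalgebra of ${\mathfrak u}_m$ has codimension $2$ or $3$.
\end{lemma}

\begin{proof}
Let ${\mathfrak h}$ be such a subalgebra, and let $V$ be its orthogonal complement with respect to the invariant inner product $-\tr XY$. The adjoint action defines a homomorphism ${\mathfrak h}\to{\mathfrak{so}}(V)$. Since $\dim{\mathfrak{so}}(V)\le3$, its kernel ${\mathfrak n}$ has dimension at least $m^2-6\ge 3$. We have $[{\mathfrak h},{\mathfrak n}]\subset{\mathfrak n}$ and $[V,{\mathfrak n}]=0$, so ${\mathfrak n}$ is an ideal of ${\mathfrak u}_m$. As ${\mathfrak{su}}_m$ is simple, every ideal of ${\mathfrak u}_m$ of dimension greater than $1$ contains it. Hence ${\mathfrak{su}}_m\subset{\mathfrak h}$, and ${\mathfrak h}$ has codimension at most $1$, a contradiction.
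\end{proof}

By Theorem \ref{nakajima} we may replace $M$ by a homogeneous bounded domain $D\subset\CC^n$. The hypothesis $d(D)=n^2-2$ reads
\begin{equation}\label{hyp}
\delta(D)=2n+2,\quad\hbox{or equivalently}\quad \dim K=(n-1)^2-3.
\end{equation}
There are three cases.
\medskip

{\bf Case (1).} Let $D$ be non-symmetric. Then $n\ge 4$ by Theorem \ref{cartan}(1), and $K\subset\U_{n-1}$ by Proposition \ref{fixed}. By (\ref{hyp}), ${\mathfrak k}$ has codimension $3$ in ${\mathfrak u}_{n-1}$, which contradicts Lemma \ref{gap}.
\medskip

{\bf Case (2).} Let $D$ be symmetric, with an irreducible factor $D_1$ that is not a ball. If $D=D_1$, then (\ref{irred}) shows that $\delta(D)\ne 2n+2$. Otherwise $1\le n_1\le n-1$. Since $\delta(D_1)\ge5$ by (\ref{irred}), formula (\ref{product}) gives
$$
\delta(D)\ge 5+2n_1(n-n_1)\ge 5+2(n-1)=2n+3.
$$
In both situations (\ref{hyp}) fails.
\medskip

{\bf Case (3).} Let $D$ be biholomorphic to $B^{n_1}\times\dots\times B^{n_r}$, where $n_1\ge\dots\ge n_r$. By (\ref{product}), condition (\ref{hyp}) becomes
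\begin{equation}\label{balls}
\sum_{i<j}n_in_j=n+1.
\end{equation}
In particular $r\ge2$. For $r=2$ this equation says that $(n_1-1)(n_2-1)=2$, so we obtain $B^3\times B^2$. For $r\ge3$, summing the inequalities $n_in_j\ge n_i+n_j-1$ yields
$$
n+1\ge (r-1)\left(n-\frac r2\right).
$$
If $r\ge 4$, then $n\ge r$ shows that the right-hand side is at least $3n/2>n+1$, which is impossible. If $r=3$, the inequality gives $n\le 4$. Of the two triples $(1,1,1)$ and $(2,1,1)$, only the second satisfies (\ref{balls}), and we obtain $B^2\times B^1\times B^1$.
\medskip

This proves Theorem \ref{main}. Both domains do occur, since $d(B^2\times B^1\times B^1)=14$ and $d(B^3\times B^2)=23$.\qed

\begin{remark}
The same argument applies to $d(M)=n^2-1$, that is, to $\delta=2n+1$. In Case (1) the codimension is now $2$, which Lemma \ref{gap} also excludes, and in Case (3) the number $\delta$ is even. Case (2) leaves only the four-dimensional domain ${\rm I}_{2,2}$, also known as ${\rm IV}_4$, in agreement with \cite[Theorem 1.2]{I2}.
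\end{remark}

\section*{Appendix}

Non-symmetric domains entered the proof only through Proposition \ref{fixed} and Theorem \ref{cartan}(1). We now prove both without appealing to \cite{Ha} or \cite{C}.

We use the realization theorem of \cite{VGP-S} (see also \cite{P-S}, \cite{KMO}). It states that a homogeneous bounded domain $D\subset\CC^n$ is biholomorphic to a Siegel domain
$$
S=\{(z,w)\in\CC^k\times\CC^{n-k}:\Im z-H(w,w)\in\Omega\},\qquad 1\le k\le n,
$$
with the following properties. The set $\Omega\subset\RR^k$ is an open convex cone containing no line. The $\CC^k$-valued Hermitian form $H$ satisfies $H(w,w)\in\overline{\Omega}\setminus\{0\}$ for $w\neq 0$. Finally, let $\Gamma$ be the group of linear automorphisms $A$ of $\Omega$ such that $AH(w,w)\equiv H(Bw,Bw)$ for some $B\in\GL_{n-k}(\CC)$; then $\Gamma$ is transitive on $\Omega$. In particular, $D$ is diffeomorphic to $\RR^k\times\Omega\times\CC^{n-k}$. Hence $D$ is contractible and $K$ is connected.

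The first proof follows the ideas of \cite{B}, \cite{Kos}, \cite{Ha}.

\begin{proof}[Direct proof of Proposition \ref{fixed}]
Assume that $K$ fixes no non-zero vector of $T_pD$. We will show that $D$ is symmetric. View ${\mathfrak g}$ as an algebra of holomorphic vector fields on $D$, with $G$ acting by push-forward. By assumption, every $K$-fixed element of ${\mathfrak g}$ vanishes at $p$, that is, lies in ${\mathfrak k}$.

We first show that ${\mathfrak g}$ is semisimple. Let ${\mathfrak a}\subset{\mathfrak g}$ be an abelian ideal. If $X\in{\mathfrak a}$ is fixed by $K$, then $X\in{\mathfrak k}$, so $\ad X$ is semisimple. Since $(\ad X)^2=0$, we get $\ad X=0$. Thus $X$ is $G$-invariant and vanishes at $p$, whence $X=0$. As $K$ is compact, it follows that ${\mathfrak a}$ carries no non-zero $K$-invariant real-linear form.

Let ${\mathcal B}$ be the Bergman kernel of $D$ on the diagonal. For $X=\sum_j X_j\,\partial/\partial z_j\in{\mathfrak g}$ set
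$$
\Div X:=\sum_j\left(\frac{\partial X_j}{\partial z_j}+X_j\frac{\partial\log{\mathcal B}}{\partial z_j}\right).
$$
This is the divergence with respect to the $G$-invariant Bergman volume form, so $\Div(g_*X)=(\Div X)\circ g^{-1}$ for $g\in G$. The real-linear map $X\mapsto(\Div X)(p)$ is therefore $K$-invariant and vanishes on ${\mathfrak a}$. Since $G$ preserves ${\mathfrak a}$ and is transitive on $D$, we have $\Div X\equiv0$ for every $X\in{\mathfrak a}$. Differentiation with respect to $\bar z_l$ gives
$$
\sum_jX_j\frac{\partial^2\log{\mathcal B}}{\partial z_j\partial\bar z_l}=0,\qquad l=1,\dots,n.
$$
The Bergman metric is positive-definite, so $X=0$. Hence ${\mathfrak a}=0$, and ${\mathfrak g}$ is semisimple.

Since $K$ is compact, there is a Cartan decomposition ${\mathfrak g}={\mathfrak l}\oplus{\mathfrak p}$ with ${\mathfrak k}\subset{\mathfrak l}$. Let $L\supset K$ be the connected subgroup with Lie algebra ${\mathfrak l}$. By \cite[Chapter VI, Theorem 1.1]{Hel}, the map $(X,h)\mapsto(\exp X)h$ is a diffeomorphism ${\mathfrak p}\times L\to G$, and $G$ has an involutive automorphism $\theta$ that fixes $L$ pointwise and induces $-{\rm id}$ on ${\mathfrak p}$. The center of ${\mathfrak l}$ is fixed by $K$, so it lies in ${\mathfrak k}$. Hence $L=[L,L]K$, and $L$ is compact because $[L,L]$ is compact by Weyl's theorem. Now $D\cong{\mathfrak p}\times L/K$ is contractible, so the closed manifold $L/K$ is a point. Thus $L=K$.

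The formula $\sigma(gp):=\theta(g)p$ therefore defines a smooth involution of $D$ with $d\sigma_p=-{\rm id}$, and $p$ is an isolated fixed point of it. For every $g\in G$ we have $\sigma=\theta(g)\circ\sigma\circ g^{-1}$, so $d\sigma$ is complex-linear at $gp$. Hence $\sigma$ is holomorphic, and $D$ is symmetric.
\end{proof}

The second proof is a condensed form of the one given in \cite[Theorem 2.6]{I2}.

\begin{proof}[Proof of Theorem \ref{cartan}{\rm (1)}]
If $k=1$, then $S$ is biholomorphic to a ball. If $k=2$, we may take $\Omega$ to be the positive quadrant. For $n=2$ this gives $B^1\times B^1$. For $n=3$ we have $H(w,w)=|w|^2v$ with $v\in\overline\Omega\setminus\{0\}$. The ray through $v$ is $\Gamma$-invariant, so by transitivity it cannot lie in $\Omega$. It is thus an edge of the quadrant, and $S$ is biholomorphic to $B^2\times B^1$.

If $k=n=3$, then $S$ is the tube over a homogeneous cone in $\RR^3$. Up to linear equivalence, the only such cones are the positive octant and the cone of positive-definite symmetric $2\times2$ matrices (see \cite[pp.~38--41]{KT}). The corresponding tubes are biholomorphic to $B^1\times B^1\times B^1$ and ${\rm III}_2$. All the domains obtained are symmetric.
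\end{proof}

\end{document}
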